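\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hoh}{\mathrm H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\B}{\mathrm B}
\newcommand{\D}{\mathrm D}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title{On the cokernel of the integral cycle class map for classifying spaces and over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image of $\CH^2(\B G)\to\Hoh^4(\B G,\ZZ)$ for every connected reductive complex group $G$. We then show that, for every prime $p$, every finite abelian group is the exact obstruction to the integral Tate conjecture in codimension $2$ for some smooth projective variety over $\FF_p$. The $p$-primary part is included. The varieties have torsion-free cohomology and satisfy the rational Tate conjecture.
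\end{abstract}

\maketitle

\section{Introduction}

Algebraic cycles on a smooth projective complex variety give integral Hodge classes. Atiyah and Hirzebruch \cite{AH} showed that they need not give all of them, already in codimension $2$. Their varieties approximate classifying spaces, and their obstruction is a differential in the spectral sequence for topological $K$-theory.

To state the parallel problem in characteristic $p$, put $k=\overline{\FF}_p$ and let $X$ be a smooth projective variety over a finite subfield. Varieties are geometrically connected throughout. For $\ell\ne p$, a \emph{Tate class} is an element of $\Hoh^{2c}(X_k,\ZZ_\ell(c))$ fixed by an open subgroup of the Galois group. For $\ell=p$ we make the same definition with $\Hoh^{2c}_{\rm crys}(X_k/W(k))^{\varphi=p^c}$. Set
\[
\D^c_\ell(X)=\operatorname{coker}\bigl(\CH^c(X_k)\otimes\ZZ_\ell\to\{\text{Tate classes of degree }2c\}\bigr).
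\]
The Tate conjecture says that this group is finite, and its integral form says that it is zero.

Colliot-Th\'el\`ene and Szamuely \cite{CTS} transported the examples of \cite{AH} to characteristic $p$. Pirutka and Yagita \cite{PY}, for $\ell\le5$, and Kameko \cite{Ka1}, for all $\ell\neq p$, used connected groups to find Tate classes that are not algebraic even modulo torsion. Antieau \cite{An} obtained further examples by proving that the image of
\begin{equation}\label{eq:cl}
\CH^2(\B G)\to\Hoh^4(\B G,\ZZ)
\end{equation}
has index $2$ for $G=\SL_8/\mu_2$ and index $3$ for $G=\SL_9/\mu_3$. Tripathy \cite{Tr} and Kameko \cite{Ka2} proved his conjecture that the index is $\ell$ for $\SL_{\ell^2}/\mu_\ell$ with $\ell$ odd. Counterexamples over $k$ with torsion-free cohomology were found by Benoist \cite{Be}, in codimension $2$ for $\ell\le5$, and by de Jong and Perry \cite{dJP}, in codimension $\ell^\ell-1$. Both assume $\ell\ne p$.

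Our purpose is to compute the image of \eqref{eq:cl} for all connected reductive groups, and to decide which finite groups occur as $\D^c_\ell(X)$.

Write a semisimple complex group as $G=(\prod_i\widetilde G_i)/\mu$, with $\widetilde G_i$ simple and simply connected and $\mu$ central. Let $G_i$ be the quotient of $\widetilde G_i$ by the projection of $\mu$. Let $q_i$ be the Weyl-invariant quadratic form of $\widetilde G_i$ with value $1$ on short coroots. Then $\Hoh^4(\B G,\ZZ)$ consists of the integral combinations of the $q_i$ that take integer values on the cocharacters of $G$. Write $\ZZ\nu_iq_i$ for the image of $\CH^2(\B G_i)$.

If $\widetilde G_i$ has type $A_n$, $C_n$ or $D_n$ with $n$ odd, its center has a unique character $\epsilon_i$ of order two. Call two distinct factors $i,j$ of these types \emph{linked} if $\epsilon_i$ and $\epsilon_j$ induce the same nontrivial character of $\mu$.

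\begin{theorem}\label{thm:groups}
For $G$ semisimple, the image of \eqref{eq:cl} is generated by the classes $\nu_iq_i$ and the classes $\frac12(\nu_iq_i+\nu_jq_j)$ for linked pairs $i,j$. For $G$ connected reductive, a class in $\Hoh^4(\B G,\ZZ)$ is algebraic if and only if its restriction to the derived subgroup is algebraic.
\end{theorem}

The numbers $\nu_i$ are known from the theory of degree three cohomological invariants \cite{GMS,M1,BR}. They are listed in Table~\ref{tab}, which the proof does not use. Products with factors of a single classical type are treated in \cite{BDZ,M2,Ba}, and the passage to the derived subgroup is essentially in \cite{LM}. What is new is one formula for all central products. For instance, the cokernel of \eqref{eq:cl} is $\ZZ/12$ for $(\SL_2\times E_7)/\mu_2$ and $\ZZ/6$ for $(\SL_3\times E_6)/\mu_3$, with $\mu_2$ and $\mu_3$ diagonal.

\begin{table}[h]
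\begin{tabular}{|l|l|}
\hline
Group & $\nu$\\ \hline
$\SL_n/\mu_m$ & $2m$ if $m$ is even and $n/m$ is odd; otherwise $m$\\
$\mathrm{Sp}_{2n}$; $\mathrm{PSp}_{2n}$ & $1$; $4/\gcd(2,n)$\\
$\mathrm{Spin}_n$ and $\mathrm{SO}_n$, $n\ge7$ & $2$\\
$\mathrm{PSO}_{2n}$, $n\ge4$ & $8/\gcd(2,n)$\\
$\mathrm{HSpin}_{4n}$, $n\ge3$ & $4$\\
types $G_2,F_4,E_6,E_7,E_8$ & $2,6,6,12,60$\\ \hline
\end{tabular}
\caption{The simple groups.}\label{tab}
\end{table}

Our main result says that there is no restriction on the cokernel over a finite field.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, $A$ a finite abelian group and $c\ge2$. There is a smooth projective variety $X$ over $\FF_p$ such that, for every prime $\ell$, including $\ell=p$:
\begin{enumerate}
\item the $\ell$-adic cohomology of $X_k$ (crystalline if $\ell=p$) is torsion-free;
\item the Tate conjecture holds for $X_k$ in every codimension;
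\item $\D^c_\ell(X)\cong A\otimes\ZZ_\ell$, and $\D^j_\ell(X)=0$ for $j<c$.
\end{enumerate}
\end{theorem}

The condition $c\geq2$ is necessary, since $\D^1_\ell$ is torsion-free for $\ell\neq p$ by Kummer theory. Away from $p$, the dimension can be chosen independently of $p$ and of the rank of $A$.

\begin{theorem}\label{thm:dim}
Let $A\ne0$ be a finite abelian group of order prime to $p$. Suppose that $n>2(a+1)\ell^a$ for each prime power $\ell^a$ dividing the exponent of $A$. There is a smooth projective $n$-fold $Y$ over $\FF_p$ such that, for all $\ell\ne p$, the groups $\Hoh^*(Y_k,\ZZ_\ell)$ are torsion-free and $\D^2_\ell(Y)\cong A\otimes\ZZ_\ell$.
\end{theorem}

We do not determine the least dimension in which a given $A$ occurs.

Table~\ref{tab} already gives large cokernels for classifying spaces. However, the passage from $\B G$ to projective varieties in \cite{An} rests on a nonzero differential, and so requires torsion in cohomology. On our varieties all such differentials and all Milnor operations vanish for $\ell\neq p$.

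We work instead with products of Severi--Brauer schemes over an abelian variety. Hotchkiss \cite{Ho} and de Jong--Perry \cite{dJP} used Severi--Brauer schemes to produce non-algebraic classes. Our bound on the ranks of twisted sheaves is of the kind introduced by Kresch \cite{Kr}, and the use of $K$-theory to control codimension $2$ cycles follows Karpenko \cite{Kar}. The new ingredient is a pair of degree $2$ classes whose product is a Tate class while their squares are not, even modulo $\ell$.

Section~\ref{sec:zero} proves Theorem~\ref{thm:groups}. Section~\ref{sec:p}, which is independent of it, proves Theorems~\ref{thm:main} and~\ref{thm:dim}. Section~\ref{sec:app} supplies a polynomial identity.

\section{Classifying spaces in characteristic zero}\label{sec:zero}

We use two known facts about a connected reductive complex group $G$ with maximal torus $T$. The group $\CH^2(\B G)$ is generated by Chern classes of representations \cite{To}. Restriction to $T$ identifies $\Hoh^4(\B G,\ZZ)$ with the Weyl-invariant integer-valued quadratic forms on the cocharacter lattice $X_*(T)$ \cite{He}.

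For a virtual representation $V$ of a simple simply connected group, define $\delta(V)$ by $c_2(V)=-\delta(V)q$. This index is additive, and Adams operations satisfy $\delta(\psi^mV)=m^2\delta(V)$. We write $v_\ell$ for the $\ell$-adic valuation.

\subsection{The groups $\SL_n/\mu_m$}

We recall the part of the first row of Table~\ref{tab} that we need.

\begin{lemma}\label{lem:A}
Let $m\mid n$. The class $2mq$ is algebraic on $\B(\SL_n/\mu_m)$. So is $mq$, unless $m$ is even and $n/m$ is odd.
\end{lemma}

\begin{proof}
Work at a prime $\ell$, and let $V$ be the standard representation. If $\ell\nmid m$, use $\psi^mV$, of index $m^2$. If $v_\ell(m)=v_\ell(n)>0$, use the adjoint representation, of index $2n$. Otherwise write $m=sm'$ with $s=\ell^{v_\ell(m)}<\ell^{v_\ell(n)}$. Then $\psi^{m'}\Lambda^sV$ descends to $\SL_n/\mu_m$ and has index
\[
m'^2\binom{n-2}{s-1}=m'^2\,\frac{s}{n-1}\prod_{j=1}^s\frac{n-j}{j}.
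\]
Each factor of the last product is an $\ell$-adic unit, so the index has valuation $v_\ell(m)$.
\end{proof}

\subsection{Central products}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Suppose first that $G$ is semisimple. The classes $\nu_iq_i$ are algebraic, by pullback along $G\to G_i$. Let $V=\boxtimes V_i$ be an irreducible representation of $G$, and put $d_i=\dim V_i$. Then
\[
-c_2(V)=\sum_i x_i,\qquad x_i=\delta(V_i)\Bigl(\prod_{j\ne i}d_j\Bigr)q_i.
\]
Let $\chi_i$ be the central character of $V_i$, and $m_i$ its order as a character of $\mu$. Taking determinants shows that the order of $\chi_i$ divides $d_i$. Since $\prod\chi_i$ is trivial on $\mu$, the number $m_i$ divides $\operatorname{lcm}_{j\ne i}m_j$, and hence divides $\prod_{j\neq i}d_j$. Lemma~\ref{lem:A}, pulled back along $G_i\to\SL_{d_i}/\mu_{m_i}$, gives
\begin{equation}\label{eq:two}
2x_i\in\ZZ\nu_iq_i.
\end{equation}

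Call $i$ exceptional if $x_i\notin\ZZ\nu_iq_i$. By the same lemma, $m_i$ is then even, while $d_i/m_i$ and $(\prod_{j\neq i}d_j)/m_i$ are odd. Some $j\ne i$ has $v_2(m_j)\ge v_2(m_i)$. It follows that
\[
v_2(d_i)=v_2(m_i)=v_2(m_j)=v_2(d_j)=:b\ge1,
\]
and that all other dimensions are odd. In particular, no index other than $i,j$ is exceptional.

We claim that $i$ and $j$ are linked. Apart from $A_n,C_n,D_n$ with $n$ odd, the types whose center has even order are $B_n$ with $n\ge2$, $C_n$ and $D_n$ with $n$ even, and $E_7$. Their centers have exponent $2$. Their fundamental representations with nontrivial central character have the following dimensions, with $s$ odd:
\[
B_n:\ 2^n;\quad C_n:\ \tbinom{2n}{s}-\tbinom{2n}{s-2};\quad D_n:\ \tbinom{2n}{s},\ 2^{n-1};\quad E_7:\ 56,\ 912,\ 27664.
\]
All are divisible by $4$. The fundamental representations generate the representation ring, so every irreducible representation with nontrivial central character has dimension divisible by $4$. This excludes these types for $i$ and $j$. Raising $\prod\chi_s|_\mu=1$ to a suitable odd multiple of $2^{b-1}$ now gives $\epsilon_i|_\mu=\epsilon_j|_\mu\ne1$, as claimed.

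Conversely, let $i,j$ be linked. Choose a virtual representation $U_i$ with central character $\epsilon_i$, and a coweight $\varpi_i$ generating the center, as follows. In the first row $n=2^an'$ with $a\geq1$ and $n'$ odd; in the others $n$ is odd.
\[
\begin{array}{c|c|c|c}
\widetilde G_i&U_i&v_2(\delta(U_i))&q_i(\varpi_i)\\ \hline
\SL_n&\psi^{n'}\Lambda^{2^{a-1}}(\text{standard})&a-1&(n-1)/2n\\
\mathrm{Sp}_{2n}&\text{standard}&0&n/4\\
\mathrm{Spin}_{2n}&\text{vector}&1&n/8
\end{array}
\]
In each case $\dim U_i\equiv2\pmod4$. Do the same for $j$. Then $U_i\boxtimes U_j$ is a virtual representation of $G$, with $-c_2=y_i+y_j$ and $y_i=\delta(U_i)\dim(U_j)q_i$. The last two columns give $v_2(y_i(\varpi_i))=-1$.

Since $\epsilon_i|_\mu\neq1$, an odd multiple of $\varpi_i$ is the $i$th component of a cocharacter of $G$. Thus $y_i\notin\Hoh^4(\B G,\ZZ)$, whereas $2y_i\in\ZZ\nu_iq_i$ by \eqref{eq:two}. So $y_i$ is an odd multiple of $\frac12\nu_iq_i$, and likewise for $j$. Hence $\frac12(\nu_iq_i+\nu_jq_j)$ is algebraic, and $\frac12\nu_iq_i$ is not integral. The latter fact shows that a representation $V$ cannot have exactly one exceptional index. Therefore every $c_2(V)$ lies in the asserted subgroup.

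Now let $G$ be reductive with derived subgroup $G'$. The map $\B G'\to\B G$ is a torsor under the torus $G/G'$, so pullback is surjective on Chow groups. An invariant quadratic form that vanishes on the cocharacters of $G'$ factors through $X_*(G/G')$. It is thus a polynomial in first Chern classes of characters of $G$. These two observations give the last assertion.
\end{proof}

\section{Counterexamples with prescribed cokernel}\label{sec:p}

Cohomology is now taken over $k$. It is $\ell$-adic for $\ell\ne p$, with a generator of $\ZZ_\ell(1)$ fixed, and crystalline for $\ell=p$. In the second case we use the natural maps from $\Hoh^*_{\text{\'et}}(-,\ZZ_p)$ and $\Hoh^*_{\rm fl}(-,\ZZ_p(1))$ to crystalline cohomology. They respect first Chern classes and products of an \'etale class with a flat class \cite{Il}.

\subsection{Products of elliptic curves}

Let $K_i$ be distinct imaginary quadratic fields. Let $B$ be a product of ordinary elliptic curves over $k$, each having as endomorphism ring the maximal order of some $K_i$. Over a large finite field, the curves belonging to $K_i$ have the same Frobenius eigenvalues $\pi_i,\bar\pi_i$.

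After extending scalars, $\Hoh^1$ of such a curve has a corresponding eigenbasis $e,f$. Give these vectors the formal \emph{weights} $w_i,-w_i$. This grades the exterior algebra $\Hoh^*(B)$. If $\ell$ splits in $K_i$, we can take an integral basis with $e\in\Hoh^1_{\text{\'et}}(-,\ZZ_\ell)$ and $f\in\Hoh^1_{\rm fl}(-,\ZZ_\ell(1))$. This includes $\ell=p$, where $e$ and $f$ have slopes $0$ and $1$.

\begin{lemma}\label{lem:base}
The Tate classes on $B$ are the classes of weight zero; for $\ell=p$, this means $\ZZ_p$-combinations of monomials of weight zero. The Tate conjecture holds for $B$, and $\D^1_\ell(B)=\D^2_\ell(B)=0$ for all $\ell$.
\end{lemma}

\begin{proof}
Fix a $p$-adic valuation $v$ on $\overline\QQ$. The function $\tau\mapsto v(\tau(\pi_i/\bar\pi_i))$ on $\operatorname{Gal}(\overline\QQ/\QQ)$ is a nonzero multiple of the quadratic character of $K_i$. Distinct characters are linearly independent, so the numbers $\pi_i/\bar\pi_i$ are multiplicatively independent. This identifies the Tate classes.

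Those of degree $2$ are algebraic by Tate's theorem on homomorphisms, which holds at every prime \cite{WM}. A monomial of weight zero is a product of degree $2$ monomials of weight zero. This proves the rational statement, and the integral one for $\ell=p$.

For $\ell\ne p$, it remains to consider the K\"unneth components of $\Hoh^4$ that are tensor products of four groups $\Hoh^1$. If the curves form two pairs with different fields, the Tate lattice is the tensor product of two Tate lattices of degree $2$. The only other case with nonzero Tate classes is that all four curves have the same order $\ZZ[x]/(g)$.

Each $\Hoh^1$ is then free of rank one over $\ZZ_\ell[x]/(g)$, and the component is
\[
\ZZ_\ell[x_1,x_2,x_3,x_4]/(g(x_1),\dots,g(x_4)).
\]
Its Tate lattice has rank $6$. In the product of the factors $s$ and $t$, the ideal $(x_s-x_t)$ consists of Tate classes, since the two actions of the order on it are conjugate. Filter by degree in the basis of squarefree monomials. This ideal contains elements with leading terms $x_s-x_t$ and $x_sx_t$. Hence there are products of divisor classes with leading terms
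\begin{gather*}
(x_1-x_2)(x_3-x_4),\quad(x_1-x_3)(x_2-x_4),\quad x_1x_2x_3x_4,\\
x_1x_2(x_3-x_4),\quad x_3x_4(x_1-x_2),\quad x_1x_3(x_2-x_4).
\end{gather*}
These are independent modulo $\ell$, so the six products span the Tate lattice.
\end{proof}

\subsection{Severi--Brauer schemes}

Write $A=\bigoplus_{i=1}^r\ZZ/N_i$ with prime powers $N_i>1$. Put $N=\prod_{i=1}^r N_i$, $I=\{\pm1,\dots,\pm r\}$ and $N_{-i}=N_i$. Choose distinct imaginary quadratic fields $K_i$, for $i\in I$, in which every prime dividing $pN$ splits. By Deuring's theorem there are ordinary elliptic curves $E_i$ over $k$ whose endomorphism rings are their maximal orders.

Choose models over $\FF_{p^m}$, with $m$ such that Galois acts trivially on the endomorphisms and on $\Hoh^1(E_i,\ZZ/N)$ and $\Hoh^1_{\rm fl}(E_i,\mu_N)$. Let $B_i$ be the Weil restriction of $E_i$ to $\FF_p$. Over $k$ it is the product of the $m$ conjugates of $E_i$. For each $\ell\mid N$ take an eigenbasis $e,f$ on $E_i$, and put
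\[
e_i=\sum_{t=0}^{m-1}\sigma^te,\qquad f_i=\sum_{t=0}^{m-1}\sigma^tf,
\]
where $\sigma\in\operatorname{Gal}(k/\FF_p)$ is Frobenius. These classes have weights $w_i,-w_i$ and are part of an eigenbasis of $\Hoh^1(B_i)$. They are Galois-invariant modulo $N$. As $B_i$ has a rational point, their reductions come from a $\ZZ/N$-torsor and a $\mu_N$-torsor defined over $\FF_p$.

Let $B=\prod_{i\in I}(B_i\times B_i)$, and mark classes from the second copy of $B_i$ by a prime. Lemma~\ref{lem:base} applies to $B_k$. For $\ell\mid N$ define
\[
\beta_i=e_if_{-i}+e_i'f_{-i}',\qquad\text{of weight } u_i=w_i-w_{-i}.
\]
Then $\beta_i\beta_{-i}$ is a Tate class. We also need four elementary facts.
\begin{itemize}
\item[(a)] The classes $\beta_i$, $\beta_i^2/2$ and $\beta_i\beta_j$, for $j\ne i$, are integral and nonzero modulo $\ell$.
\item[(b)] The weights $0$, $u_i$ and $u_i+u_j$, for $i\le j$ and $j\ne-i$, are all distinct.
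\item[(c)] Multiplication by $\beta_i$ is injective modulo $\ell$ on the weight zero part of $\Hoh^2(B)$.
\item[(d)] The class $\exp(y)$ is integral for every $y\in\Hoh^2(B)$.
\end{itemize}
For (c), let $U$ be the span of the four basis vectors occurring in $\beta_i$. A degree $2$ monomial of weight zero contains at most one of them, and $\beta_i$ acts injectively modulo $\ell$ on $\Lambda^0U\oplus\Lambda^1U$. For (d), write $y$ as a sum of terms of square zero.

Let $\ZZ/N_i$ permute the coordinates of $\FF_p^{N_i}$ cyclically, and let the group scheme $\mu_{N_i}$ act diagonally through its successive characters. With the scalars $\mu_{N_i}$, they generate a Heisenberg extension of $\ZZ/N_i\times\mu_{N_i}$. Its boundary map in flat cohomology is the cup product, up to sign.

Fix an odd integer $M\geq1$. The group $\Gamma_i=(\ZZ/N_i\times\mu_{N_i})^2$ acts on $\PP(\FF_p^{N_i}\otimes\FF_p^{N_i}\otimes\FF_p^M)$ through the first two tensor factors. Twist this projective space by the $\Gamma_i$-torsor $(e_i,f_{-i},e_i',f_{-i}')$ modulo $N_i$. We obtain a Severi--Brauer scheme $P_i\to B$ over $\FF_p$. Let $X$ be the fiber product of the $P_i$ over $B$.

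The line bundle $\mathcal O(N_i)$ descends to a line bundle $L_i$ on $P_i$. A local lift of the torsor to the central extension of $\Gamma_i$ by $\mu_{N_i}$ gives an $N_i$th root of $L_i$. So the gerbe of such roots is the pullback of the gerbe of lifts, and $c_1(L_i)=\pm\beta_i$ in $\Hoh^2_{\rm fl}(P_i,\mu_{N_i})$. Reversing the cyclic permutation if necessary, we take the sign to be negative. For $\ell\mid N$ there is therefore a class $h_i\in\Hoh^2(X)$ with $N_ih_i=c_1(L_i)+\beta_i$. Put
\[
\eta_i=c_1(L_i)/N_i=h_i-\beta_i/N_i.
\]
For $\ell\nmid N$ put $h_i=\eta_i=c_1(L_i)/N_i$.

The $h_i$ restrict to the hyperplane classes on each fiber. By Leray--Hirsch, $\Hoh^*(X)$ is free over $\Hoh^*(B)$ on the monomials $\prod h_i^{a_i}$ with $0\le a_i<MN_i^2$. For $\ell=p$ this follows from the de Rham version by Nakayama's lemma. In particular, $\Hoh^*(X)$ is torsion-free.

Rationally, the same monomials in the algebraic classes $\eta_i$ form a basis. So the Tate conjecture for $X$ follows from Lemma~\ref{lem:base}. For $\ell\nmid N$ they form an integral basis, and the lemma gives $\D^1_\ell(X)=\D^2_\ell(X)=0$.

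Finally, multiplication by $N$ on $B_k$ trivializes the torsors. This gives a finite cover
\begin{equation}\label{eq:cover}
B_k\times\prod_i\PP^{MN_i^2-1}\longrightarrow X_k
\end{equation}
on which the $\eta_i$ become the hyperplane classes. Pullback along it is injective on rational cohomology.

\subsection{The cokernel}

Fix $\ell\mid N$. A rational Tate class of degree $4$ is uniquely of the form
\begin{equation}\label{eq:x}
x=\sum_{i\le j}m_{ij}\eta_i\eta_j+\sum_is_i\eta_i+t,
\end{equation}
with $m_{ij}=m_{ji}\in\QQ_\ell$ and with rational Tate classes $s_i,t$ on $B$. For $1\le i\le r$ consider the integral Tate class
\[
\alpha_i=N_i\eta_i\eta_{-i}-\beta_i\beta_{-i}/N_i=N_ih_ih_{-i}-h_i\beta_{-i}-h_{-i}\beta_i.
\]
Its multiple $N_i\alpha_i=c_1(L_i)c_1(L_{-i})-\beta_i\beta_{-i}$ is algebraic by Lemma~\ref{lem:base}.

\begin{proposition}\label{prop:upper}
The classes $\alpha_i$ generate $\D^2_\ell(X)$, and $\D^1_\ell(X)=0$.
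\end{proposition}

\begin{proof}
Let $x$ in \eqref{eq:x} be integral, and expand it in the $h_i$. The quadratic terms give $m_{ij}\in\ZZ_\ell$. In the coefficient of $h_i$, the component of weight $u_{-i}$ is $-m_{i,-i}\beta_{-i}/N_i$. So $N_i\mid m_{i,-i}$, and after subtracting multiples of the $\alpha_i$ we may assume that all $m_{i,-i}$ vanish. The constant term is
\[
\sum_{i\le j}\frac{m_{ij}}{N_iN_j}\beta_i\beta_j-\sum_i\frac{s_i\beta_i}{N_i}+t.
\]
By (a), (b) and (c), the classes $t$ and $s_i/N_i$ are integral, $N_iN_j\mid m_{ij}$ for $i\neq j$, and $N_i^2\mid2m_{ii}$. By Lemma~\ref{lem:base}, every term of \eqref{eq:x} is then algebraic, except possibly the terms $m_{ii}\eta_i^2$.

Pulling back along \eqref{eq:cover} shows that $c_2(T_{P_i/B})=\binom{MN_i^2}{2}\eta_i^2$. Also $c_1(L_i)^2=N_i^2\eta_i^2$. As $M$ is odd, the greatest common divisor of these coefficients is $N_i^2/\gcd(2,N_i)$, which divides $m_{ii}$. So $x$ is algebraic.

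In degree $2$, if a Tate class $\sum m_i\eta_i+s$ is integral, then $N_i\mid m_i$ and $s$ is integral, by (a) and (b). Such a class is algebraic.
\end{proof}

\begin{proposition}\label{prop:lower}
If $x$ in \eqref{eq:x} is algebraic, then $m_{i,-i}\in N_i^2\ZZ_\ell$ for all $i$.
\end{proposition}

\begin{proof}
The class of a codimension $2$ subvariety $W$ is $\ch_2(\mathcal O_W)$. It therefore suffices to prove the assertion for $\ch_2(\xi)$, where $\xi$ runs through generators of $K_0(X_k)$.

The Koszul resolution of the diagonal of a projective space has terms $\mathcal O(-j)\boxtimes\Omega^j(j)$ and is equivariant for the projective linear group. The product of these resolutions thus descends to $X\times_BX$. Using it as an integral kernel shows that $K_0(X_k)$ is generated by classes $\xi$ whose pullback along \eqref{eq:cover} is $\mathcal O((a_i)_{i\in I})$ times a class from $B_k$, for some integers $a_i$. For such $\xi$, of rank $\rho$, we have
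\[
\ch(\xi)=\exp\Bigl(\sum a_i\eta_i\Bigr)(\rho+z_1+z_2+\cdots),
\]
where $z_j$ is a rational Tate class of degree $2j$ on $B$. The coefficient of $\eta_i\eta_{-i}$ is $\rho a_ia_{-i}$.

Put $y=\sum a_ih_i$ and $b=\sum a_i\beta_i/N_i$. Then
\[
\exp(-y)\,\ch(\xi)=\exp(-b)(\rho+z_1+z_2+\cdots).
\]
The components of the left side in degrees $2$ and $4$ are $\tilde c_1$ and $\tilde c_1^2/2-\tilde c_2$, where
\[
\tilde c_1=c_1(\xi)-\rho y,\qquad\tilde c_2=c_2(\xi)-(\rho-1)c_1(\xi)y+\tbinom\rho2y^2
\]
are integral. The right side comes from $B$, and $\Hoh^*(B)$ is a direct summand of $\Hoh^*(X)$. Thus $\tilde c_1\in\Hoh^2(B)$, and $\tilde c_1^2/2$ is integral by (d). Hence
\[
\rho b^2/2-bz_1+z_2\in\Hoh^4(B).
\]
Its component of weight $2u_i$ is $(\rho a_i^2/N_i^2)\,\beta_i^2/2$. By (a), $N_i^2$ divides $\rho a_i^2$ in $\ZZ_\ell$, and in the same way it divides $\rho a_{-i}^2$. The valuation of $\rho a_ia_{-i}$ is the average of the valuations of these two numbers, so $N_i^2$ divides it too.
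\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower}, a combination $\sum n_i\alpha_i$ is algebraic exactly when $N_i\mid n_i$ for all $i$. With Proposition~\ref{prop:upper}, this gives $\D^2_\ell(X)\cong A\otimes\ZZ_\ell$ for $\ell\mid N$. The remaining assertions for $c=2$ were proved above.

Given an example $X$ in codimension $c$, embed it in a projective space over $\FF_p$ with codimension $e\geq2$, and let $X'$ be the blow-up. The blow-up formulas show that $X'$ satisfies (1) and (2), and that $\D^j_\ell(X')=\bigoplus_{s=1}^{e-1}\D^{j-s}_\ell(X)$. So $X'$ is an example in codimension $c+1$.
\end{proof}

\begin{remark}
The variety $X$ for $c=2$ has the Hodge numbers and Newton polygons of the source of \eqref{eq:cover}, and its crystalline cohomology is torsion-free. It is therefore ordinary, and our Tate lattice at $p$ is also the one defined by logarithmic de Rham--Witt cohomology \cite[\S7]{BK}.
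\end{remark}

\begin{remark}
Over $\mathbb C$, take $B_i=E_i$. The $\ZZ_\ell$-span of the Hodge classes on $B$ is again the part of weight zero. The same proof gives a variety with torsion-free cohomology whose integral Hodge classes of degree $4$, modulo algebraic classes, form the group $A$.
\end{remark}

\subsection{Complete intersections}

We use \'etale $K$-theory, that is, the $\ell$-adic complex $K$-theory of the \'etale homotopy type \cite{Fr}. For $Y$ smooth and projective over $k$ and $\ell\neq p$, it receives a map from $K_0(Y)$ compatible with Chern characters. Each $y\in\Hoh^2(Y)$ defines an $\ell$-adic topological line bundle, with Chern character $\exp(y)$. If $\Hoh^*(Y)$ is torsion-free, the Atiyah--Hirzebruch spectral sequence degenerates, with the following standard consequence.
\begin{itemize}
\item[$(*)$] In any $\ZZ_\ell$-combination of classes $\ch(\xi)$ and $\exp(y)$, with $\xi\in K_0(Y)$ and $y\in\Hoh^2(Y)$, the nonzero component of lowest degree is integral.
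\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Construct $X$ with $M>n$. Poonen's Bertini theorem \cite{Po} gives a smooth $n$-dimensional intersection $Y\subset X$ of ample hypersurfaces over $\FF_p$. Let $\ell\neq p$. By weak Lefschetz, restriction from $X$ to $Y$ is an isomorphism in degrees less than $n$, with coefficients $\ZZ_\ell$ or $\ZZ/\ell$. Hence $\Hoh^j(Y)$ is torsion-free for $j\le n$, and for all $j$ by Poincar\'e duality.

Since $n>4$, the map $\D^2_\ell(X)\to\D^2_\ell(Y)$ is surjective. For injectivity, fix $i$ with $N_i=\ell^a$ and let $\xi\in K_0(Y_k)$. We must show that the coefficient of $\eta_i\eta_{-i}$ in $\ch_2(\xi)$ is divisible by $N_i^2$.

Put $d=(a+1)N_i$, so that $2d<n$. Through degree $2d$, the cohomology of $Y$ is the polynomial ring $\Hoh^*(B)[h_j:j\in I]$. Its even part is spanned by products $y_1\cdots y_s$ of degree $2$ classes, and such a product is the lowest term of $\prod_t(\exp(y_t)-1)$. Repeated use of $(*)$ shows that $\ch(\xi)$ agrees through degree $2d$ with a $\ZZ_\ell$-combination of classes $\exp(y)$.

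Write $\partial_j=\partial/\partial h_j$. For a polynomial $\Phi\in\QQ[S,T]$, let $[\Phi]$ be the operator that applies $\Phi(\partial_i,\partial_{-i})$ and then sets all $h_j=0$. For $a_j\in\ZZ_\ell$ and $y_0\in\Hoh^2(B)$,
\[
[\Phi]\exp\Bigl(y_0+\sum a_jh_j\Bigr)=\Phi(a_i,a_{-i})\exp(y_0).
\]
If $\Phi$ is integer-valued, this is integral by (d). So the component of $[\Phi]\ch(\xi)$ in $\Hoh^{2s}(B)$ is integral whenever $s+\deg\Phi\le d$.

On the other hand, through degree $2d$ the class $\ch(\xi)$ is a polynomial in the $\eta_j=h_j-\beta_j/N_j$ with coefficients of weight zero. Let $F$ be the part of this polynomial with coefficients in $\QQ_\ell$, and write $[\Phi]F$ for $[\Phi](F(h))$. By Taylor's formula and (b), $[\Phi]\ch(\xi)$ has components
\[
-\frac{[S\Phi]F}{N_i}\,\beta_i\quad\text{and}\quad\frac{[S^2\Phi]F}{N_i^2}\,\frac{\beta_i^2}{2}
\]
in degree $2$ and weight $u_i$, and in degree $4$ and weight $2u_i$. By (a), for integer-valued $\Phi$,
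\[
[S\Phi]F\in N_i\ZZ_\ell\ \text{ if }\deg\Phi\le d-1,\qquad[S^2\Phi]F\in N_i^2\ZZ_\ell\ \text{ if }\deg\Phi\le d-2.
\]
The same holds with $T$ in place of $S$. Lemma~\ref{lem:poly} below now gives $[ST]F\in N_i^2\ZZ_\ell$. This is the coefficient in question.
\end{proof}

\section{Appendix: integer-valued polynomials}\label{sec:app}

\begin{lemma}\label{lem:poly}
Let $N=\ell^a$ and $d=(a+1)N$. There are integer-valued polynomials $Q_1,Q_2$ of degree at most $d-2$, and $R_1,R_2$ of degree at most $d-1$, such that
\[
ST=S^2Q_1+T^2Q_2+NSR_1+NTR_2.
\]
\end{lemma}

\begin{proof}
Consider the difference operators $\Delta_S,\Delta_T$ on functions $(\ZZ/N)^2\to\ZZ/N$. Their $N$th powers are divisible by $\ell$. If $s+t\ge d-1$, then $\lfloor s/N\rfloor+\lfloor t/N\rfloor\ge a$, so $\Delta_S^s\Delta_T^t=0$. By Newton's interpolation formula, every such function is the reduction of an integer-valued polynomial of degree at most $d-2$.

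Of any two elements of $\ZZ/N$, one divides the other. We can therefore choose integer-valued polynomials $\varepsilon,Q_1,Q_2$ of degree at most $d-2$ with the following values modulo $N$. Where $S$ divides $T$, we require $\varepsilon=1$, $SQ_1=T$ and $Q_2=0$. Elsewhere we require $\varepsilon=0$, $Q_1=0$ and $TQ_2=S$. Then
\[
R_1=\frac{\varepsilon T-SQ_1}{N},\qquad R_2=\frac{(1-\varepsilon)S-TQ_2}{N}
\]
are integer-valued and satisfy the identity.
\end{proof}

\end{document}
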